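\documentclass[nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\cF}{{\cal F}}
\newcommand{\hx}{\hat{x}}
\newcommand{\hz}{\hat{z}}

\begin{document}

\title{Single-spin asymmetries from twist-two operators at all loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transverse single-spin asymmetry (SSA) proportional to $g_T$ is known to arise in semi-inclusive deep inelastic scattering at two loops and first order in the nucleon mass. We determine the twist-two (Wandzura--Wilczek) part of this effect to all orders in both the coupling and the mass, for quarks and gluons. It is the derivative, along the spin vector, of a spin-independent potential. Its infrared finiteness and scale independence follow from leading-twist factorization alone. The six transverse structure functions are fixed by the two longitudinal ones and obey four exact relations at fixed Bjorken $x$. The effect vanishes at every order in single-particle inclusive reactions, and its Sivers modulation is bounded by unpolarized cross sections. We also obtain in closed form its two-loop contributions to the $P_{h\perp}$-integrated $\sin\phi_S$ asymmetry and to the $P_{h\perp}$-weighted Sivers asymmetry. The latter is not power suppressed relative to the Qiu--Sterman term.
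\end{abstract}

\maketitle

\section{INTRODUCTION}

Single-spin asymmetries (SSAs) off a transversely polarized nucleon probe its structure beyond the parton densities. They require an absorptive phase and, in a hard process, one power of a soft mass. For a free quark this mass is the current mass, and the asymmetry is tiny \cite{KPR}. The established explanations therefore involve new nonperturbative functions. These are the Efremov--Teryaev--Qiu--Sterman (ETQS) correlators \cite{ETQS,EKT}, twist-three fragmentation functions (FFs), and the Sivers and Collins functions \cite{SC}.

Beni\'c, Hatta, Li and Yang \cite{BHLY}, developing a possibility noted by Ratcliffe \cite{Rat}, found another source in semi-inclusive deep inelastic scattering (SIDIS). The phase comes from a two-loop hard kernel, and the nucleon mass $M$ enters through the distribution $g_T$. Since $g_T$ has a Wandzura--Wilczek (WW) part \cite{WW}, some of the asymmetry is calculable from the helicity distributions. The two-loop kernels, including the gluon channel, were computed in \cite{B21} and corrected in \cite{B24}. The longitudinal asymmetry at the same order was obtained by Abele {\it et al.} \cite{Abele}, following the work of \cite{HHK} on polarized leptons. The closest work to ours is \cite{B24}. There the two-loop kernel is reduced to two tensor structures, and the transverse coefficients are expressed through the functions that govern the longitudinal asymmetry.

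These results hold at two loops, at first order in $M$, and at nonzero transverse momentum $P_{h\perp}$ of the hadron. Factorization beyond two loops was left as a hypothesis in \cite{BHLY}. It is also open whether higher loops can enhance the effect, or make it contribute to $A_N$ in $p^\uparrow p\to hX$.

In this paper we settle these questions for the twist-two part of the asymmetry. Our main result, Eq.~(\ref{master}), holds at any number of loops and for all powers of $M$. It needs no calculation beyond the leading-twist helicity kernel. It also applies after integration over $P_{h\perp}$, where it gives two new two-loop terms.

Several ingredients are borrowed. The treatment of target-mass corrections through twist-two operators and on-shell partons is that of \cite{GP,EFP}. Its polarized version underlies the covariant parton model \cite{CPM}, and a related construction is used at small $P_{h\perp}$ in \cite{KPC}. The gradient form of twist-two operators in position space is in \cite{BB}. The link between WW terms and Lorentz invariance was stressed in \cite{rot}. In inclusive scattering, the WW relation is known to survive target-mass corrections \cite{BT}, and our formula contains that statement as a special case.

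Section II defines the twist-two contribution and proves the main formula. Section III derives the structure functions, compares them with the two-loop literature, and gives the vanishing theorem and the bound. Section IV treats collinear divergences and the integrated asymmetries. We conclude in Section V.

\section{Semi-inclusive deep inelastic scattering}

Consider $e(l)\,p(P,S)\to e(l')\,h(P_h)\,X$ with one-photon exchange, $q=l-l'$, $Q^2=-q^2$, $x=Q^2/(2P\cdot q)$ and $z=P\cdot P_h/P\cdot q$. The quarks and the unpolarized hadron $h$ are massless, while $P^2=M^2$, $S\cdot P=0$ and $S^2=-1$. In the Breit frame,
\begin{equation}
q=(0,0,0,-Q),\qquad P=(R,0,0,w),\qquad P_h=E_h(1,\sin\theta,0,-\cos\theta),
\end{equation}
with
\begin{equation}
w=\frac{Q}{2x},\qquad R=w\sqrt{1+\gamma^2},\qquad \gamma=\frac{2Mx}{Q}.
\end{equation}
The cross section is proportional to $L_{\mu\nu}W^{\mu\nu}\,d^3P_h/E_h$, where $L^{\mu\nu}=2(l^\mu l'^\nu+l^\nu l'^\mu)-Q^2g^{\mu\nu}$. Unless stated otherwise, $W^{\mu\nu}$ means the part linear in $S$.

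Let $H_a^{\mu\nu}(k)$ be half the difference between the tensors for the two helicities of a parton $a=q,\bar q,g$ with momentum $k$, $k^2=0$. It includes the convolution with the twist-two FFs, and its dependence on $q$ and $P_h$ is implicit. Our dynamical input is the leading-twist factorization theorem \cite{fact}, in the following form.

(i) The bare kernels and bare helicity distributions are related to finite ones by
\begin{equation}
H^B_a(k)=\sum_b\int_0^1\frac{d\eta}{\eta}\,\Gamma_{ba}(\eta)H_b(\eta k),\qquad
\Delta f_b=\sum_a\Gamma_{ba}\otimes\Delta f_a^B . \label{bare}
\end{equation}
Here $\otimes$ is the Mellin convolution, and $\Gamma$ does not depend on $k$. At each order, $H_a$ is a finite distribution in $(q,P_h)$ wherever $P_h$ is not parallel to $k$.

(ii) Being built from on-shell amplitudes, $H_a$ is Lorentz covariant, independent of the QCD gauge, and conserved. It is a pseudotensor, and it vanishes for $2k\cdot q<Q^2$.

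(iii) At leading power, a nucleon of positive helicity has $W=\sum_a\int_0^1(d\xi/\xi)\,\Delta f_a(\xi)H_a(\xi P)$.

We now specify what is meant by the twist-two contribution. For any null vector $n$, let $O_a^{(j)}(n)$ be the $j$th moment of the light-ray operator that defines $\Delta f_a$. Its matrix elements in a parton and in the nucleon are
\begin{equation}
\langle k,\pm|O_a^{(j)}|k,\pm\rangle=\pm(n\cdot k)^j,\qquad
\langle P,S|O_a^{(j)}|P,S\rangle=\Delta f_a^{(j)}\,M(n\cdot S)(n\cdot P)^{j-1},
\end{equation}
where $\Delta f^{(j)}=\int_0^1d\xi\,\xi^{j-1}\Delta f(\xi)$. Operators of higher geometric twist are invisible in such a parton state. Indeed, a forward matrix element at fixed helicity is invariant under the little group of $k$. It is therefore a multiple of $k^{\mu_1}\cdots k^{\mu_j}$, which requires an operator of spin $j$ and dimension $j+2$. Thus $H_a$ is the coefficient function of the twist-two operators.

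As in \cite{GP,EFP}, the twist-two contribution $W_{(2)}$ is defined by expanding $H_a(k)$ in polynomials on the light cone and substituting
\begin{equation}
(n\cdot k)^j\;\longrightarrow\;\Delta f_a^{(j)}\,M(n\cdot S)(n\cdot P)^{j-1}. \label{rule}
\end{equation}
The powers $(n\cdot k)^j$ span the homogeneous polynomials of degree $j$ on the cone, so this fixes the substitution completely. No trace terms are dropped, and all powers of $M$ are kept. Transversity does not enter, because it has no chiral-odd partner here.

Define
\begin{equation}
g_T^a(\xi)=\int_\xi^1\frac{d\xi'}{\xi'}\,\Delta f_a(\xi'),\qquad
\langle f(k)\rangle_P=\int\frac{d\Omega_{\hat{\bf k}}}{4\pi}\,f\!\left(\frac M2(1,\hat{\bf k})\right),
\end{equation}
where the momentum in the average is written in the rest frame of $P$. For a quark, $g_T^a$ is the WW part of $g_T$. For a gluon it is twice the WW part of ${\cal G}_{3T}$ in \cite{B21}. Our main result is
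\begin{equation}
W_{(2)}^{\mu\nu}=M\,S\cdot\frac{\partial}{\partial P}\,\Phi^{\mu\nu}(P,q,P_h),\qquad
\Phi^{\mu\nu}=\sum_a\int_0^1\frac{d\xi}{\xi}\left[\Delta f_a(\xi)+g_T^a(\xi)\right]\big\langle H_a^{\mu\nu}(\xi k)\big\rangle_P . \label{master}
\end{equation}
The derivative is taken at fixed $q$ and $P_h$. It is tangent to the mass shell because $S\cdot P=0$. The formula holds at every order in $\alpha_s$, provided that ${\bf P}_h$ lies outside the cone of half-angle $\arctan(M/Q)$ around ${\bf P}$ in the Breit frame. This condition excludes target fragmentation.

\subsection{Proof of the main formula}

First replace $H_a(k)$ by $(n\cdot k)^j$. In the rest frame, $n\cdot k=t\,n\cdot P$ on the sphere, where $t=(1-\hat{\bf n}\cdot\hat{\bf k})/2$ is uniformly distributed in $[0,1]$. Hence $\langle(n\cdot k)^j\rangle_P=(n\cdot P)^j/(j+1)$. The $j$th moment of $g_T^a$ is $\Delta f_a^{(j)}/j$, so that
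\begin{equation}
\Phi\;\to\;\Delta f_a^{(j)}\left(1+\frac1j\right)\frac{(n\cdot P)^j}{j+1}=\frac{\Delta f_a^{(j)}}{j}\,(n\cdot P)^j . \label{mom}
\end{equation}
Applying $MS\cdot\partial/\partial P$ gives the right-hand side of Eq.~(\ref{rule}). This proves Eq.~(\ref{master}) for polynomials.

The actual kernel contains $\delta$ functions and plus distributions, so we must also show that the polynomial expansion converges. Integrate $H_a$ against a smooth test tensor of $(q,P_h)$ with compact support in the allowed region, and call the result $f(k)$. Equation~(\ref{master}) samples $f$ and its first derivatives on the compact set
\begin{equation}
{\cal K}=\{k:\;k^2=0,\;k^0\ge0,\;2k\cdot P\le M^2\}.
\end{equation}
Points of ${\cal K}$ have $k_\perp\le M/2$. By (ii), the kernel vanishes unless $k^3\ge Q/2$ in the Breit frame. The contributing momenta thus lie within an angle $\arctan(M/Q)$ of ${\bf P}$, and none is parallel to $P_h$. By (i), $f$ is finite near ${\cal K}$. It vanishes near $k=0$.

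The function $f$ is also smooth. The Lorentz group acts transitively on the forward cone, so by covariance any change of $k$ can be transferred to the test tensor, which is smooth.

We may therefore write $f=(u\cdot k)^2\tilde f$, with $u$ a fixed timelike vector and $\tilde f$ extended smoothly off the cone. The right-hand side of Eq.~(\ref{master}) is bounded by
\begin{equation}
{\rm const}\times\|\tilde f\|_{C^1}\int_0^1d\xi\,\xi\left(|\Delta f_a|+|g_T^a|\right).
\end{equation}
The integral converges, since $|\Delta f_a|$ is bounded at small $\xi$ by the unpolarized density, which carries finite momentum. By the Weierstrass theorem, $\tilde f$ is a $C^1$ limit of polynomials on a ball containing ${\cal K}$. For every such sequence, the substitution (\ref{rule}) converges to Eq.~(\ref{master}). This ends the proof.

\subsection{Gauge invariance and the massless limit}

Neither the average nor the derivative in Eq.~(\ref{master}) acts on $q$ or on a gauge parameter. Property (ii) then gives $q_\mu W_{(2)}^{\mu\nu}=0$ and QCD gauge independence, for quarks and gluons at any order.

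For $M\to0$ at fixed $x$ and $Q$, the average becomes $\int_0^1dt\,f(tP)$. Comparing moments as in Eq.~(\ref{mom}), we find
\begin{equation}
\Phi\to\Phi_0=\sum_a\int_0^1\frac{d\xi}{\xi}\,g_T^a(\xi)\,H_a(\xi P). \label{phi0}
\end{equation}
For longitudinal spin $MS\to P$, and an integration by parts returns (iii). For transverse spin,
\begin{equation}
W_{(2)}=M\sum_a\int_0^1d\xi\,g_T^a(\xi)\,S_T^\alpha\left.\frac{\partial H_a(k)}{\partial k^\alpha}\right|_{k=\xi P}. \label{gT}
\end{equation}

The quark term is exactly the WW part of the formula of \cite{BHLY}. To see this, set the three-parton functions $G_F$ and $\tilde G_F$ to zero in that formula. The equation of motion then gives $\tilde g=-2\xi g_T$, and the two remaining terms combine into the transverse derivative of $\frac12{\rm Tr}[\gamma_5\,\gamma\!\cdot\!k\,S^{(0)}(k)]$, as in Eq.~(26) of \cite{B21}. This trace, convoluted with the FF, is the quark helicity kernel. At first order in $M$, our definition therefore agrees with the diagrammatic one. At higher orders in $M$ it supplies the target-mass corrections.

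Inclusive scattering provides a check at finite $M$. There the only possible potential is $i\epsilon^{\mu\nu\rho\sigma}q_\rho P_\sigma\varphi(P\cdot q)$. In a suitable normalization, Eq.~(\ref{master}) gives $g_1+g_2=(P\cdot q)\varphi$ and $g_2=-(P\cdot q)^2\varphi'$. Hence $-x\partial_x(g_1+g_2)=g_1$, which is the WW relation with exact target mass \cite{BT}.

\section{All-loop contribution to the asymmetries}

We keep the part symmetric in $\mu\nu$, and let $T,X,Y$ be the unit vectors along the $0,1,2$ axes of the Breit frame. The reflection $Y\to-Y$ leaves $P$, $q$ and $P_h$ fixed, so the pseudotensor $\Phi$ must be odd under it. Current conservation then leaves two structures,
\begin{equation}
\Phi=-A\,(TY+YT)+B\,(XY+YX). \label{AB}
\end{equation}
The scalars $A$ and $B$ depend on $x,Q,E_h,\theta$. They start at order $\alpha_s^2$ \cite{BHLY,Abele}.

With the Trento angles, $l+l'=Q[\cosh\psi\,T+\sinh\psi(\cos\phi_h X+\sin\phi_h Y)]$, and
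\begin{equation}
S=S_\parallel\frac{(w,0,0,R)}{M}+|S_\perp|\left[\cos(\phi_h-\phi_S)X+\sin(\phi_h-\phi_S)Y\right].
\end{equation}
Put $\varepsilon=\sinh^2\psi/(1+\cosh^2\psi)$ and $v=\sqrt{2\varepsilon(1+\varepsilon)}$. For any conserved symmetric tensor $W=W_{TT}TT+W_{TX}(TX+XT)+\cdots$,
\begin{align}
\frac{1-\varepsilon}{2Q^2}L_{\mu\nu}W^{\mu\nu}={}&\frac{W_{XX}+W_{YY}}2+\varepsilon W_{TT}-v\left(W_{TX}\cos\phi_h+W_{TY}\sin\phi_h\right)\nonumber\\
&+\varepsilon\left(\frac{W_{XX}-W_{YY}}2\cos2\phi_h+W_{XY}\sin2\phi_h\right). \label{LW}
\end{align}
Following \cite{Bacc}, we write the spin-dependent part of this expression as
\begin{align}
&S_\parallel\left[v\sin\phi_h\,\cF_{UL}^{\sin\phi_h}+\varepsilon\sin2\phi_h\,\cF_{UL}^{\sin2\phi_h}\right]
+|S_\perp|\Big[\sin(\phi_h-\phi_S)\left(\cF_{UT,T}+\varepsilon\cF_{UT,L}\right)\nonumber\\
&\quad+\varepsilon\sin(\phi_h+\phi_S)\,\cF_{UT}^{\sin(\phi_h+\phi_S)}+\varepsilon\sin(3\phi_h-\phi_S)\,\cF_{UT}^{\sin(3\phi_h-\phi_S)}\nonumber\\
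&\quad+v\sin\phi_S\,\cF_{UT}^{\sin\phi_S}+v\sin(2\phi_h-\phi_S)\,\cF_{UT}^{\sin(2\phi_h-\phi_S)}\Big].
\end{align}
The superscript $\sin(\phi_h-\phi_S)$ on the two Sivers structure functions is omitted. The conventional $F$'s of \cite{Bacc} equal the $\cF$'s times a common kinematic factor, which is a constant times $x/z$ for $M\to0$. From now on, spin-dependent structure functions denote their twist-two parts.

\subsection{The three spin directions}

We evaluate Eq.~(\ref{master}) by shifting $P$ along $MS$ and following the change of the scalars and basis vectors in Eq.~(\ref{AB}). Let
\begin{equation}
m=\frac MR=\frac{\gamma}{\sqrt{1+\gamma^2}},\qquad \kappa=\frac1{\sin\theta}.
\end{equation}

For longitudinal spin, the shift is $\delta w=R$. The basis, $E_h$ and $\theta$ do not change, so $W_{(2)}=R\,\partial\Phi/\partial w$.

For $S=X$, the product $P\cdot q$ is unchanged, and $\delta T=mX$, $\delta X=mT$, $\delta Y=0$. From $E_h=P_h\cdot T$ we get $\delta E_h=-mE_h\sin\theta$. Since $P_h\cdot q=-QE_h\cos\theta$ is fixed, $\delta\theta=-m\cos\theta$. Therefore
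\begin{equation}
W_{(2)}=m\left[(B-KA)(TY+YT)+(KB-A)(XY+YX)\right],
\end{equation}
where $K=-\sin\theta\,E_h\partial_{E_h}-\cos\theta\,\partial_\theta$.

For $S=Y$, all scalar products are unchanged at first order, and $\delta T=mY$. Keeping $P_h$ fixed requires $\delta T+\sin\theta\,\delta X=0$, so $\delta X=-m\kappa Y$. Orthonormality then gives $\delta Y=m(T+\kappa X)$. Therefore
\begin{equation}
W_{(2)}=m\left[-2A\,(TT+YY)+(B-\kappa A)(TX+XT)+2\kappa B\,(XX-YY)\right].
\end{equation}

Inserting the three cases into Eq.~(\ref{LW}), we obtain
\begin{equation}
\cF_{UL}^{\sin\phi_h}=-\sqrt{1+\gamma^2}\;x\partial_xA,\qquad
\cF_{UL}^{\sin2\phi_h}=-\sqrt{1+\gamma^2}\;x\partial_xB, \label{UL}
\end{equation}
and
\begin{align}
\cF_{UT,T}&=-mA, & \cF_{UT,L}&=-2mA,\nonumber\\
\cF_{UT}^{\sin\phi_S}&=\frac m2(K-\kappa)A, & \cF_{UT}^{\sin(2\phi_h-\phi_S)}&=\frac m2\left[(K+\kappa)A-2B\right],\nonumber\\
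\cF_{UT}^{\sin(3\phi_h-\phi_S)}&=\frac m2(K+2\kappa)B, & \cF_{UT}^{\sin(\phi_h+\phi_S)}&=\frac m2\left[(K-2\kappa)B-2A\right]. \label{UT}
\end{align}
These equations are exact in $\alpha_s$ and in $M$. The $x$ derivative is at fixed $Q,E_h,\theta$. In terms of $\zeta=E_h(1+\cos\theta)/Q$ and $\rho=\tan(\theta/2)$,
\begin{equation}
K=-\rho\,\zeta\partial_\zeta-\frac{1-\rho^2}{2}\,\partial_\rho,\qquad \kappa=\frac{1+\rho^2}{2\rho}.
\end{equation}
For $M\to0$ one has $\zeta=z$ and $\rho=q_T/Q$, with $q_T=P_{h\perp}/z$.

The potentials vanish beyond the partonic threshold at large $x$. Equation~(\ref{UL}) thus determines them, and with them all six transverse structure functions. For example, at first order in $M$ and fixed $z,P_{h\perp},Q$,
\begin{equation}
F_{UT,T}(x)=-\frac{2Mx^2}{Q}\int_x^1\frac{dx'}{x'^2}\,F_{UL}^{\sin\phi_h}(x'). \label{siv}
\end{equation}
This is a WW relation between T-odd structure functions, and it has no radiative corrections.

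Eliminating $A$ and $B$ from Eq.~(\ref{UT}) leaves four relations at fixed $x$ and $Q$. With ${\cal G}=\cF_{UT}^{\sin(2\phi_h-\phi_S)}-\cF_{UT}^{\sin\phi_S}=m(\kappa A-B)$, they read
\begin{align}
\cF_{UT,L}&=2\cF_{UT,T},\nonumber\\
\cF_{UT}^{\sin(\phi_h+\phi_S)}-\cF_{UT}^{\sin(3\phi_h-\phi_S)}&=2\kappa\,{\cal G}+(1+2\kappa^2)\,\cF_{UT,T},\nonumber\\
2\cF_{UT}^{\sin\phi_S}&=(\kappa-K)\,\cF_{UT,T},\nonumber\\
2\cF_{UT}^{\sin(3\phi_h-\phi_S)}&=-(K+2\kappa)\left({\cal G}+\kappa\,\cF_{UT,T}\right). \label{null}
\end{align}
Conversely, these four relations imply Eq.~(\ref{UT}) for some $A$ and $B$. The first two are algebraic and hold for the $F$'s as well. At two loops and first order in $M$, those two are contained in the coefficients of \cite{B24}. A violation of Eq.~(\ref{null}) cannot come from higher loops or from target-mass corrections. Within one-photon exchange, it signals dynamical higher twist or the neglected quark and hadron masses.

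\subsection{Comparison at two loops}

The longitudinal result of \cite{Abele}, Eqs.~(4) and (18)--(21), is
\begin{equation}
F_{UL}^{\sin N\phi_h}=\left(\frac{\alpha_s}{2\pi}\right)^2\frac{x}{Q^2z^2}\sum_{a,b}e_q^2\int_x^1\frac{d\hx}{\hx}\int_z^1\frac{d\hz}{\hz}\,
\Delta f_a\!\left(\frac x\hx\right)\frac{c^{(N)}_{ab}(\hx,\hz)}{\rho^N}\,D_b\!\left(\frac z\hz\right)
\delta\!\left(\rho^2-\frac{(1-\hx)(1-\hz)}{\hx\hz}\right), \label{abele}
\end{equation}
for $N=1,2$. Here $b$ is the fragmenting parton and $e_q$ is the charge of the quark line. We need
\begin{align}
c^{(1)}_{qq}&=C_F\left[C_A(1-\hx)+C_F(\hx-1-\hz+3\hx\hz)+(C_A-2C_F)(1-2\hx)\frac{\hz\ln\hz}{1-\hz}\right],\nonumber\\
c^{(1)}_{qg}&=-\frac{1-\hz}{\hz}\,c^{(1)}_{qq}(\hx,1-\hz),\nonumber\\
c^{(1)}_{gq}&=(C_A-2C_F)\frac{1-\hx}{2\hz^2}\left[\hx\hz(1-2\hz)-(1-\hx)\ln(1-\hz)+(1-\hx)\frac{\hz\ln\hz}{1-\hz}\right],\nonumber\\
c^{(2)}_{qq}&=C_F(1-\hx)\left[(C_A-2C_F)(1-2\hz)\frac{\ln\hz}{1-\hz}-C_A-C_F(1-3\hz)\right]. \label{cs}
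\end{align}
The antiquark channels have the same coefficients. For $M\to0$, the potentials follow from Eq.~(\ref{abele}) by $\Delta f_a\to g_T^a$.

The on-shell condition is $\delta(s)$, with $s=(1-\hx)(1-\hz)/\hx-\hz\rho^2$ and $\hx=x/\xi$. One finds $Ks=\rho\hz/\hx$ and $\xi\partial_\xi s=(1-\hz)/\hx$. Thus $K$ acting on $\delta(s)$ can be traded for $\xi\partial_\xi$ and integrated by parts. In the notation of Eq.~(22) of \cite{B24}, Eq.~(\ref{UT}) becomes
\begin{align}
\rho\,\Delta\hat\sigma_{D8}&=2(1-\hx)c^{(1)}, & \rho^2\Delta\hat\sigma_{D9}&=-2(1-\hx)c^{(2)},\nonumber\\
\Delta\hat\sigma_1&=-6\hx c^{(1)}, & \Delta\hat\sigma_2&=-4\hx c^{(1)},\nonumber\\
\rho\,\Delta\hat\sigma_3&=-\hx(1+\rho^2)c^{(1)}+2\hx c^{(2)}, & \rho^2\Delta\hat\sigma_4&=2\hx\rho^2c^{(1)}+2\hx(1+\rho^2)c^{(2)},\nonumber\\
\rho\,\Delta\hat\sigma_8&=-({\cal D}+r)c^{(1)}+2\hx c^{(2)}, & \rho^2\Delta\hat\sigma_9&=({\cal D}+2r)c^{(2)}-2\hx\rho^2c^{(1)},
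\end{align}
where ${\cal D}=2(1-\hx)[\hx\partial_{\hx}-(1-\hz)\partial_{\hz}]$ and $r=(\hx+\hz-1)/\hz$. Substituting $c_{qq}^{(1,2)}$ reproduces all eight quark-to-quark coefficients in Eq.~(31) of \cite{B24}, including their signs. The three-loop transverse coefficients will follow from the next-to-leading-order longitudinal calculation through the same Eqs.~(\ref{UL}) and (\ref{UT}).

\subsection{Cases without an asymmetry}

Equation~(\ref{rule}) applies to any hard cross section with leading-twist factorization, with $H_a$ now the helicity-odd partonic cross section multiplied by the flux. Suppose that parity is conserved, that all other spins are summed, and that the measurement involves only two momenta besides $P$. Then $H_a$ is a pseudoscalar function of three vectors. Some reflection leaves all three fixed, so $H_a=0$ identically, and $W_{(2)}=0$.

Twist-two operators therefore give no SSA, at any order in $\alpha_s$ and any power of $M$, in
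\begin{equation}
p^\uparrow p\to hX,\qquad p^\uparrow p\to\gamma X,\qquad ep^\uparrow\to hX,\qquad \gamma p^\uparrow\to hX,\qquad ep^\uparrow\to eX .
\end{equation}
The same holds for the Drell--Yan process at fixed pair momentum, integrated over the lepton angles. In particular, the WW mechanism cannot explain $A_N$ for pions, however many loops are included.

This extends to all orders the vanishing for real photons found at two loops in \cite{B24}. The last reaction includes two-photon exchange, where the result agrees with the absence of $g_T$ in \cite{Schl}. Jets and isolated photons are not covered, because their definition may refer to the beam axis and so supply another vector.

\subsection{A bound on the Sivers modulation}

For a nucleon of definite helicity, the full hadronic tensor is a positive semidefinite matrix in the basis $T,X,Y$ (see, e.g., \cite{DS}). Its real symmetric part therefore satisfies $W_{TY}^2\le W_{TT}W_{YY}$. By reflection symmetry, the diagonal entries do not depend on the helicity. Equation~(\ref{LW}) identifies them as $\cF_{UU,L}$ and $\cF_{UU,T}-\cF_{UU}^{\cos2\phi_h}$, while $W_{TY}=\mp\cF_{UL}^{\sin\phi_h}$. Using this for the leading-power structure functions in Eq.~(\ref{siv}), we get
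\begin{equation}
|F_{UT,T}(x)|\le\frac{2Mx^2}{Q}\int_x^1\frac{dx'}{x'^2}\,U(x'),\qquad
U=\sqrt{F_{UU,L}\left(F_{UU,T}-F_{UU}^{\cos2\phi_h}\right)} . \label{bound}
\end{equation}
This constrains the sum of all loops, since positivity is a property of the full cross section.

If $U(x')$ does not increase for $x'>x$, then $|F_{UU}^{\cos2\phi_h}|\le F_{UU,T}$ gives
\begin{equation}
\frac{|F_{UT,T}|}{F_{UU,T}}\le\gamma\,(1-x)\sqrt{\frac{2F_{UU,L}}{F_{UU,T}}} .
\end{equation}
For $M\ll q_T\ll Q$, the ratio under the square root is of order $q_T^2/Q^2$ according to the $O(\alpha_s)$ results of \cite{BBDM}. The twist-two Sivers asymmetry is then at most of order $xMq_T/Q^2$, whereas the ETQS term is of order $M/q_T$. Large loop corrections to the phase cannot close this gap.

\section{Factorization}

The diagrams for Eq.~(\ref{gT}) give the bare kernel $H^B$. The transverse derivative of this kernel has collinear divergences, whose cancellation was shown at two loops in \cite{BHLY,B21}. We now show that they factorize at every order, and then integrate over $P_{h\perp}$.

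\subsection{Collinear factorization}

Let $G_a^B(\xi)$ be any set of functions. Insert Eq.~(\ref{bare}) and change variables from $\xi$ to $\xi\eta$. For every null $k$, this gives
\begin{equation}
\sum_a\int_0^1\frac{d\xi}{\xi}\,G_a^B(\xi)H_a^B(\xi k)=\sum_b\int_0^1\frac{d\xi}{\xi}\,\Big(\sum_a\Gamma_{ba}\otimes G_a^B\Big)(\xi)\,H_b(\xi k). \label{ren}
\end{equation}
The function $g_T^a$ is the Mellin convolution of $\Delta f_a$ with the constant function on $[0,1]$. Since convolutions commute,
\begin{equation}
\sum_a\Gamma_{ba}\otimes g_T^{a,B}=g_T^b . \label{gren}
\end{equation}
For $G^B=g_T^B$ and for $G^B=\Delta f^B+g_T^B$, Eq.~(\ref{ren}) thus turns the bare potentials into the finite ones in Eqs.~(\ref{phi0}) and (\ref{master}).

The identity holds for all directions of $k$ with the same $\Gamma$. It may therefore be averaged and differentiated, the required smoothness having been shown in Section II. All initial-state collinear poles of $W_{(2)}$ are thus absorbed into the helicity distributions, including quark--gluon mixing. The final-state poles were already absorbed into the FFs in $H_a$. No twist-three counterterm is needed.

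The left-hand side of Eq.~(\ref{ren}) does not depend on the factorization scale or scheme. Consequently $W_{(2)}$ is independent of both by itself. This includes the choice of $\gamma_5$ scheme, which changes $\Gamma$ by a finite convolution. The argument does not extend to the genuine twist-three part of $g_T$, which does not obey Eq.~(\ref{gren}).

\subsection{Integration over $P_{h\perp}$}

We work at first order in $M$ and define
\begin{equation}
F_{UT}^{\sin\phi_S}(x,z)=\int d^2P_{h\perp}\,F_{UT}^{\sin\phi_S},\qquad
\Sigma(x,z)=\int d^2P_{h\perp}\,\frac{P_{h\perp}}{zM}\,F_{UT,T}.
\end{equation}
At lowest order, the first is given by transversity times a twist-three FF \cite{Bacc}, and the next-to-leading-order fragmentation terms were recently computed in \cite{SS}. The second is the weighted Sivers moment, $\Sigma=-2x\sum_qe_q^2f_{1T}^{\perp(1)q}D_q$ at lowest order \cite{BM}. Its $O(\alpha_s)$ corrections have been studied in \cite{wNLO}.

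The first integral cannot be obtained from the formulas at $P_{h\perp}\ne0$ alone. Their integrand grows like $1/P_{h\perp}^2$, and contact terms at $P_{h\perp}=0$ matter. Equation~(\ref{master}), as an identity between distributions, includes these terms.

Let $\omega$ be a smooth function with compact support in $(0,1)$. For every null $P$, the symmetric part of $\Phi_0$ obeys
\begin{equation}
\int\frac{d^3P_h}{E_h}\;\omega\!\left(\frac{P\cdot P_h}{P\cdot q}\right)\Phi_0^{\mu\nu}(P,q,P_h)=0,
\end{equation}
because no symmetric pseudotensor can be formed from $P$ and $q$. Apply $MS_T\cdot\partial/\partial P$ to this identity. Using $S_T\cdot q=0$ and $MS_T\cdot P_h/P\cdot q=-\gamma(P_{h\perp}/Q)\cos(\phi_h-\phi_S)$, we find
\begin{equation}
\int\frac{d^3P_h}{E_h}\,\omega(z)\,W_{(2)}^{\mu\nu}=\gamma\int\frac{d^3P_h}{E_h}\,\omega'(z)\,\frac{P_{h\perp}}{Q}\cos(\phi_h-\phi_S)\,\Phi_0^{\mu\nu}.
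\end{equation}

By Eq.~(\ref{LW}), contraction with the leptonic tensor replaces $\Phi_0$ by $vA\sin\phi_h+\varepsilon B\sin2\phi_h$. The average over $\phi_h$ removes $B$ and turns $\cos(\phi_h-\phi_S)\sin\phi_h$ into $\frac12\sin\phi_S$. We then use $d^3P_h/E_h=dz\,d^2P_{h\perp}/z$, $F\propto\cF/z$ and $\cF_{UT,T}=-\gamma A$. An integration by parts in $z$ yields
\begin{equation}
F_{UT}^{\sin\phi_S}(x,z)=\frac{M}{2Q}\,\frac{\partial}{\partial z}\big[z\,\Sigma(x,z)\big]. \label{int}
\end{equation}
This relation between the twist-two parts holds at all loops.

At two loops, $\Sigma$ follows from Eqs.~(\ref{siv}) and (\ref{abele}). Its weight removes the Born kinematics $P_{h\perp}=0$ and cancels the factor $1/\rho$. With $d^2P_{h\perp}=\pi z^2Q^2d\rho^2$, the $\delta$ function does the integral. Defining
\begin{equation}
{\cal C}(x,z)=\sum_{a,b}e_q^2\int_x^1\frac{d\hx}{\hx}\int_z^1\frac{d\hz}{\hz}\;g_T^a\!\left(\frac x\hx\right)c^{(1)}_{ab}(\hx,\hz)\,D_b\!\left(\frac z\hz\right),
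\end{equation}
we arrive at
\begin{equation}
\Sigma(x,z)=-\frac{\alpha_s^2}{2\pi}\,x^2\,{\cal C}(x,z),\qquad
F_{UT}^{\sin\phi_S}(x,z)=-\frac{\alpha_s^2}{4\pi}\,\frac{Mx^2}{Q}\,\frac{\partial}{\partial z}\big[z\,{\cal C}(x,z)\big]. \label{new}
\end{equation}
The kernels in Eq.~(\ref{cs}) are integrable at $\hx=1$ and $\hz=1$, so no subtraction is needed. The corresponding moment of $F_{UT,L}$ is $2\Sigma$.

Note that $\Sigma$ carries no power of $M/Q$. The next-to-next-to-leading-order weighted Sivers asymmetry thus contains a term in the helicity distributions at the same power as the ETQS term. This is consistent with the bound of Section III, because the weighted integral receives contributions from $q_T\sim Q$. Likewise, the integrated $\sin\phi_S$ asymmetry contains a chiral-even term with no unknown function.

Time reversal provides a check. For one-photon exchange the inclusive SSA vanishes \cite{CL}, so $\sum_h\int dz\,zF_{UT}^{\sin\phi_S}$ must be zero. By Eq.~(\ref{new}) and the momentum sum rule of the FFs, this holds if $\sum_b\int_0^1d\hz\,\hz\,c^{(1)}_{ab}=0$. Both $\hz(c^{(1)}_{qq}+c^{(1)}_{qg})$ and $\hz c^{(1)}_{gq}$ are odd under $\hz\to1-\hz$, so the condition is satisfied.

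\section{Conclusion}

We have extended the WW part of the two-loop mechanism of \cite{BHLY} to all loops and all powers of the nucleon mass. It is a gradient on the nucleon mass shell, Eq.~(\ref{master}), and is separately finite, gauge invariant and scale independent. In SIDIS it is determined by the longitudinal asymmetry and obeys the relations (\ref{null}) and the bound (\ref{bound}). It is absent from single-particle inclusive $A_N$. Its contributions to the $P_{h\perp}$-integrated observables are given by Eqs.~(\ref{int}) and (\ref{new}).

These statements concern the twist-two contribution only. We have not computed the three-parton terms or the transversity term of \cite{BHLY}, and their factorization at all orders remains a hypothesis. Beyond first order in $M$, dynamical higher twist can compete with the mass corrections kept here, and the usual threshold problem of target-mass corrections is present near $x=1$. Within these limits, Eq.~(\ref{null}) allows the whole twist-two background to be removed from future Electron-Ion Collider data without calculating it, and Eq.~(\ref{new}) gives terms needed in a two-loop analysis of the integrated asymmetries.

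\end{document}
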